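# Optimal Gaussian comparison of free energies from one-dimensional marginals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zou and Reeves compare the free energy of a sum of independent processes $X_m$ with that of a Gaussian process, with error $\sum_m\mathbb E\sup_t|X_m(t)|^3$. We remove the supremum. Our error is a deterministic function of the index $t$, computed from the one-dimensional laws of the $X_m(t)$, and it enters as a tilt of the prior. No envelope, entropy, continuity or boundedness condition is needed. For every prescribed sequence of marginal laws, both sides of the comparison are optimal up to absolute constants. We also prove a fourth-order version and a comparison of posterior variance and mean squared error.

## 1. Setting and previous results

Write $\mu(f)=\int f\,d\mu$. For a process $H$ indexed by a probability space $(T,\pi)$, define the free energy and the posterior by
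$$F(H)=\mathbb E\log\pi(e^H),\qquad \pi_H=e^H\pi/\pi(e^H).$$
Processes are jointly measurable and satisfy $\mathbb E\pi(|H|)<\infty$, so $F(H)\in(-\infty,\infty]$.

Throughout, $a\in L^1(\pi)$ is deterministic, $X_1,\dots,X_M$ are independent centered processes with finite variances, $X=\sum_mX_m$, and $Y$ is a centered Gaussian process. Put
$$d_H(s,t)^2=\mathbb E(H(s)-H(t))^2,\qquad \gamma=\tfrac14\sup_{s,t}|d_X(s,t)^2-d_Y(s,t)^2|.$$
Then $\gamma\le\|\operatorname{Cov}X-\operatorname{Cov}Y\|_\infty$. We give both models the same mean $a$, since changing it to $a'$ costs at most $\|a-a'\|_\infty$. The letters $C,c_0$ denote positive absolute constants that may change from line to line.

For continuous processes on a compact metric space, Zou and Reeves [1, Theorem 4] prove
$$|F(a+X)-F(a+Y)|\le\|\operatorname{Cov}X-\operatorname{Cov}Y\|_\infty+\sum_m\mathbb E\|X_m\|_\infty^3. \tag{1}$$
This extends the Lindeberg and Stein comparisons of [2, 3, 4]. They deduce bounds on posterior observables with errors of the same kind [1, Theorem 5].

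Two earlier lines of work move the supremum outside the sum, but both retain an envelope.

- For maxima, Chernozhukov, Chetverikov and Kato [5, Theorem 3.1] use $\max_t\sum_m\mathbb E|X_m(t)|^3$, plus tail third moments of $\|X_m\|_\infty$ and of its Gaussian counterpart. The recent bound on expected maxima in [6, Lemma C.2] also uses an envelope.
- Sharma [7, Section 3], sharpening Talagrand [8], treats $X(t)=\sum_m t_m\xi_m$ with $|\xi_m|\le K$ and first three moments $0,1,0$. With $Y$ of the same covariance, he proves
$$|F(X)-F(Y)|\le CK^4\max_t\|t\|_4^4\;\exp\big(2K\max_t\|t\|_\infty\big). \tag{2}$$
He also shows that a natural attempt to remove the exponential factor fails.

## 2. Results

Define
$$\varphi(x)=\min(x^2,|x|^3),\qquad \chi(x)=\min(|x|,|x|^3),\qquad \psi(x)=\begin{cases}\chi(x),&x\le1,\\ e^{x-1},&x\ge1,\end{cases}$$
and
$$\ell(t)=\sum_m\mathbb E\varphi(X_m(t)),\qquad u(t)=\sum_m\log\big(1+\mathbb E\psi(X_m(t))\big).$$

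**Theorem 1 (comparison).** If $\ell\in L^1(\pi)$, then
$$F(a+Y-3\ell)\le F(a+X)+\gamma. \tag{3}$$
If $u\in L^1(\pi)$, then
$$F(a+X-26u)\le F(a+Y)+\gamma. \tag{4}$$
In particular, when the two free energies are finite, (3) and (4) give respectively the two sides of
$$-3\,\mathbb E\pi_{a+Y}(\ell)-\gamma\ \le\ F(a+X)-F(a+Y)\ \le\ 26\,\mathbb E\pi_{a+X}(u)+\gamma. \tag{5}$$

The supremum in (1), which sits inside both the sum and the expectation, has become a posterior average outside both. Even after replacing these averages by $\sup_t\ell$ and $\sup_tu$, the bounds are optimal for every choice of marginal laws.

**Theorem 2 (optimality).** Let $\nu_1,\dots,\nu_M$ be any centered laws on $\mathbb R$ with finite variances. Take suprema over all finite $(T,\pi)$ and all independent processes with $X_m(t)\sim\nu_m$ for every $t$, where $Y$ has the covariance of $X$. Then
$$c_0\sum_m\nu_m(\varphi)\le\sup\,[F(Y)-F(X)]\le3\sum_m\nu_m(\varphi),$$
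$$c_0\sum_m\log(1+\nu_m(\psi))\le\sup\,[F(X)-F(Y)]\le26\sum_m\log(1+\nu_m(\psi)).$$

Consequently, for a triangular array of marginal laws indexed by $n$, the free energy gap is $o(n)$ for all processes with those marginals **if and only if**
$$\sum_m\big[\nu_m(\varphi)+\log(1+\nu_m(\psi))\big]=o(n).$$
Particular models may of course do better through their joint structure.

Although $\psi$ grows exponentially, Theorem 1 contains (1) up to a constant. This is part (a) below. Part (b) also improves the constant.

**Proposition 3 (envelope forms).** In the setting of (1), let $N_m=\|X_m\|_\infty$, and assume only $\mathbb EN_m^2<\infty$.

(a) Theorem 1 implies
$$-3\sum_m\mathbb E\varphi(N_m)-\gamma\le F(a+X)-F(a+Y)\le286\sum_m\mathbb E\chi(N_m)+\gamma.$$

(b) We have
$$|F(a+X)-F(a+Y)|\le\gamma+\sum_m\mathbb E\min\big(\tfrac54N_m^2,\tfrac7{10}N_m^3\big).$$

Next, let $\varphi_4(x)=\min(|x|^3,x^4)$. Let $\psi_4(x)$ equal $\varphi_4(x)$ for $x\le1$ and $e^{x-1}$ for $x\ge1$.

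**Theorem 4 (fourth order).** Suppose that third moments are finite and $\mathbb EX_m(r)X_m(s)X_m(t)=0$ for all $m,r,s,t$. Then Theorem 1 holds with $\varphi_4,\psi_4$ in place of $\varphi,\psi$, and with $C$ in place of $3$ and $26$.

In particular, let $T\subset\mathbb R^M$ be finite and $X(t)=\sum_mt_m\xi_m$. Suppose the $\xi_m$ are independent, have first three moments $0,1,0$, and satisfy $\mathbb Ee^{\xi_m^2/K^2}\le2$. If $Y$ has the covariance of $X$, then
$$|F(X)-F(Y)|\le CK^4\max_t\|t\|_4^4,\qquad |\mathbb E\max X-\mathbb E\max Y|\le CK\max_t\|t\|_4\,(\log|T|)^{3/4}. \tag{6}$$

This removes the exponential factor from (2) and replaces boundedness by a subgaussian condition.

For posterior observables we use affine perturbations, as do all the applications in [1]. Let $T$ be compact metric and $a,g\in C(T)$. Let $(X_m,\tilde X_m)$ be independent pairs of centered continuous processes with square-integrable sup norms. Put $\tilde X=\sum_m\tilde X_m$, $\Gamma(s,t)=\mathbb EX(s)\tilde X(t)$, and
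$$\Phi=\mathbb E\iint\big[g(t)+\Gamma(t,t)-\Gamma(s,t)\big]\,\pi_{a+X}(ds)\,\pi_{a+X}(dt).$$
If $\Gamma(s,t)=\langle\eta(s),\eta(t)\rangle$, then $g=0$ gives the posterior variance of $\eta$. The choice $g(t)=-\|\eta(t)-\eta(\theta)\|^2$ gives minus the mean squared error of the posterior mean.

Let $(Y,\tilde Y)$ be a centered continuous Gaussian pair whose increments have the same joint covariance as those of $(X,\tilde X)$. Set $G(\beta)=F(a+Y+\beta(g+\tilde Y))$. By Gaussian integration by parts, $G'(0)$ is the Gaussian counterpart of $\Phi$.

**Theorem 5 (posterior observables).** Fix $\epsilon>0$ and define
$$\delta_m(t)=\max_{\beta\in\{0,\pm\epsilon\}}\mathbb E(\varphi+\psi)\big(X_m(t)+\beta\tilde X_m(t)\big),\quad \Delta=\sup_t\sum_m\delta_m(t),\quad V=\sup_t\mathbb E\tilde X(t)^2.$$
If $\delta_m(t)\le1$ for all $m,t$, then
$$\frac{G(0)-G(-\epsilon)}\epsilon-\frac{\epsilon V}2-\frac{C\Delta}\epsilon\ \le\ \Phi\ \le\ \frac{G(\epsilon)-G(0)}\epsilon+\frac{\epsilon V}2+\frac{C\Delta}\epsilon.$$

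### Example: from $M\gg n^7$ to $M\gg n$

Let $X_m=\alpha f_m$ with $\alpha=\sqrt{n/M}$, where $\sup_{m,t}\mathbb Ee^{|f_m(t)|/K}\le2$ for a fixed $K$. Let $Y$ have the covariance of $X$. Since $(\varphi+\psi)(x)\le2|x|^3e^{|x|}$, Theorem 1 gives, for small $\alpha$,
$$\frac1n|F(a+X)-F(a+Y)|\le CK^3\sqrt{n/M}.$$
This holds for every index set and every prior. By Theorem 2 the rate is sharp, and universality can fail when $M\asymp n$. Theorem 5 with $\tilde X=X$ and $\epsilon\le1$ gives the normalized posterior error $O(\epsilon+\epsilon^{-1}\sqrt{n/M})$.

For instance, take $T=S^{n-1}$ and $f_m(t)=\langle W_m,t\rangle^2-\mathbb E\langle W_m,t\rangle^2$. Here the $W_m$ are independent, uniformly subgaussian vectors with $\mathbb E|W_m|^2\asymp n$, and their coordinates may be dependent. Then $X$ is the fluctuating part of the spiked covariance log-likelihood with spike strength of order $\alpha$.

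In this model $\|f_m\|_\infty\ge|W_m|^2-O(1)$. The error in (1) is therefore at least of order $n^{9/2}M^{-1/2}$, which is $o(n)$ only if $M\gg n^7$. An envelope tail term $\sum_m\mathbb E[N_m^3;N_m>1]$, of the kind used in [5], is just as large when $M\ll n^3$. Theorem 1 needs only $M\gg n$.

## 3. Preliminaries

**Jensen-type inequalities.** Let $\chi^*$ and $\varphi^*$ equal $|x|^3$ on $[-1,1]$, and equal $3|x|-2$ and $(3x^2-1)/2$ respectively outside it. Then $\chi^*$ is convex and $\varphi^*$ is a convex function of $x^2$. Also $\chi\le\chi^*\le3\chi$ and $\varphi\le\varphi^*\le\min(\frac32x^2,|x|^3)$. Hence
$$\chi(\mathbb E\xi)\le3\,\mathbb E\chi(\xi),\qquad \varphi(\mathbb E\xi)\le\varphi(\|\xi\|_{L^2})\le\mathbb E\varphi^*(\xi)\le\tfrac32\mathbb E\varphi(\xi). \tag{7}$$

**Centering.** For functions with values in a Euclidean space, the map $f\mapsto f-\mu(f)$ has norm at most $1$ on $L^2(\mu)$ and at most $2$ on $L^\infty(\mu)$. Riesz–Thorin interpolation gives
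$$\mu(|f-\mu(f)|^p)\le2^{p-2}\mu(|f|^p),\qquad p\ge2. \tag{8}$$

**Sampling.** Suppose $H_1,H_2,\dots$ are integrable and conditionally i.i.d. with random law $\rho$. Then
$$\mathbb E\log\frac1k\sum_{i\le k}e^{H_i}\longrightarrow\mathbb E\log\rho(e^x). \tag{9}$$
Conditional Jensen gives the upper bound. For the lower bound, apply the strong law and Fatou's lemma to the nonnegative variables $\log(k^{-1}\sum e^{H_i})-k^{-1}\sum H_i$.

Now sample $t_1,\dots,t_k$ independently from $\pi$, independently of the processes. By (9), it suffices to prove (3), (4), their fourth-order versions and Proposition 3(b) for **finite $T$**.

**An order that adds over independent summands.** For integrable processes on a finite $T$, write $U\preceq U'$ if
$$\mathbb E\log\mu(e^U)\le\mathbb E\log\mu(e^{U'})\quad\text{for every probability measure }\mu\text{ on }T.$$
If $H$ is independent of $U$ and $U'$, conditioning on $H$ and tilting $\mu$ by $e^H$ gives $U+H\preceq U'+H$. Replacing one summand at a time, as in Lindeberg's method, we see that $U_m\preceq U_m'$ for all $m$ implies $\sum U_m\preceq\sum U_m'$ for independent families.

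For centered Gaussian $U,U'$,
$$U\preceq U'+\tfrac14\max(d_U^2-d_{U'}^2). \tag{10}$$
This is the Sudakov–Fernique interpolation, as in [9]. Take $U,U'$ independent. By Gaussian integration by parts, the derivative of $\mathbb E\log\mu(e^{\sqrt sU+\sqrt{1-s}U'})$ is the expected average of $\frac14(d_U^2-d_{U'}^2)$ over two independent draws from the tilted measure.

Finally, set
$$Q_A(\mu)=\tfrac14\iint d_A^2\,d\mu\,d\mu.$$
For deterministic $\mu$ this equals $\frac12\mathbb E\operatorname{Var}_\mu(A)$.

## 4. Proof of Theorem 1

We compare one summand with $Q_A(\mu)$, and absorb the error into a penalty that does not depend on $\mu$. The order $\preceq$ then adds the penalties point by point.

Let $A$ be a centered square-integrable process on a finite $T$. Let $\tau(x)$ be the projection of $x$ onto $[-\frac14,\frac14]$, and put $y=\tau(A)$. Define
$$r_+(z)=e^z-1-z-\tfrac{z^2}2,\qquad r_-(z)=(1+z)\log(1+z)-z-\tfrac{z^2}2,$$
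$$h(x)=(\tau(x)-x)_++e^{1/4}(e^x-e^{1/4})_+.$$
Call a function $\omega:T\to[0,\frac1{20}]$ *admissible* if $\mathbb E\mu(r_\pm(y-\mu(y)))\le\mu(\omega)$ for both signs and every $\mu$.

**Lemma 6.** If $\omega$ is admissible, then for every $\mu$ and every deterministic $c:T\to[0,\infty)$,
$$\mathbb E\log\mu(e^{A+c})\ge Q_A(\mu)+\mu\Big(\frac c2-\omega-\frac12\mathbb E(A-y)^2\Big), \tag{11}$$
$$\mathbb E\log\mu(e^{A-c})\le Q_y(\mu)+\mu\Big(e^{-c}\big[\omega+\mathbb Eh(A)-0.3(e^c-1)\big]\Big). \tag{12}$$

*Proof.* Put $z=y-\mu(y)$, so $|z|\le\frac12$.

The function $w=1+z$ is a probability density with respect to $\mu$, and $w\ge\frac12$. The Gibbs variational inequality gives
$$\begin{aligned}\log\mu(e^{A+c})&\ge\mu(w(A+c))-\mu(w\log w)\\&\ge\mu(A)+\operatorname{Cov}_\mu(A,y)+\tfrac12\mu(c)-\tfrac12\operatorname{Var}_\mu(y)-\mu(r_-(z)).\end{aligned}$$
Moreover,
$$\operatorname{Cov}_\mu(A,y)-\tfrac12\operatorname{Var}_\mu(y)=\tfrac12\operatorname{Var}_\mu(A)-\tfrac12\operatorname{Var}_\mu(A-y).$$
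Bounding the last variance by $\mu((A-y)^2)$ and taking expectations proves (11).

For (12), put $q=1-e^{-c}$ and $J=e^{1/4}(e^A-e^{1/4})_+$. Then $e^{A-\mu(y)}\le e^z+J$ and $e^z\ge e^{-1/2}>0.6$. Using $\log s\le s-1$,
$$\begin{aligned}\log\mu(e^{A-c})&\le\mu(y)-1+\mu\big((1-q)(e^z+J)\big)\\&\le\tfrac12\operatorname{Var}_\mu(y)+\mu\big(y+r_+(z)-0.6q+(1-q)J\big).\end{aligned}$$
The expectation of the right side is at most
$$Q_y(\mu)+\mu\big(\mathbb Ey+\omega-0.6q+(1-q)\mathbb EJ\big).$$
The quantity $\mathbb Ey+\omega$ is at most $\frac14+\frac1{20}=0.3$. Since $\mathbb EA=0$, it is also at most $\mathbb E(y-A)_++\omega$. Averaging these two bounds with weights $q$ and $1-q$ proves (12). ∎

The power series of $r_\pm$ show that
$$r_\pm(z)\le\pm\frac{z^3}6+\frac{z^4}6\le\frac{|z|^3}4\qquad(|z|\le\tfrac12). \tag{13}$$
By (8), $\omega=\frac12\mathbb E|y|^3$ is therefore admissible. We use it with the scalar inequalities
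$$|\tau(x)|^3+(x-\tau(x))^2\le\varphi(x),\qquad \tfrac12|\tau(x)|^3+h(x)\le7\psi(x). \tag{14}$$

Both are immediate for $|x|\le b:=\frac14$. For the first, let $v=|x|\ge b$. Then $b^3+(v-b)^2\le v^2$, and $v^3-b^3\ge(v-b)v^2\ge(v-b)^2$.

For the second, $|\tau(x)|^3\le\psi(x)$, so it suffices to check $h\le6\psi$. Note that $v-b\le\frac{64}{27}v^3$.

- For $x\le-b$, we have $h(x)=v-b\le\frac{64}{27}\psi(x)$.
- For $b\le x\le1$, convexity gives $h(x)\le\frac52(x-b)\le6x^3$.
- For $x\ge1$, we have $h(x)\le e^{5/4}\psi(x)$.

Write $\ell_A=\mathbb E\varphi(A)$ and $u_A=\log(1+\mathbb E\psi(A))$. Since $0.3(e^{24u_A}-1)\ge7\,\mathbb E\psi(A)$, Lemma 6 and (14) give
$$Q_A(\mu)\le\mathbb E\log\mu(e^{A+\ell_A}),\qquad \mathbb E\log\mu(e^{A-24u_A})\le Q_y(\mu), \tag{15}$$
where the second inequality assumes $u_A<\infty$. Taking $c=0$ instead, and using $d_y\le d_A$, gives
$$-\tfrac12\mu(\mathbb E\varphi(A))\le\mathbb E\log\mu(e^A)-Q_A(\mu)\le7\mu(\mathbb E\psi(A)). \tag{16}$$

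For Gaussian processes a smaller penalty suffices.

**Lemma 7.** Let $U$ be centered Gaussian with standard deviation $\sigma(t)$. There is a function $c$ with $0\le c\le\frac43\varphi(\sigma)$ and $c\le4\min(\sigma^2,\sigma^4)$ such that
$$\mathbb E\log\mu(e^{U-c})\le Q_U(\mu)\quad\text{for every }\mu.$$

*Proof.* Write $U(t)=\langle Z,\eta(t)\rangle$ with $Z$ standard Gaussian. Let $\eta'$ be the projection of $\eta$ onto the ball of radius $\frac12$. Put
$$\lambda=(\sigma-\tfrac12)_+,\qquad c'=2|\eta'|^4\le\tfrac18,\qquad c=\lambda+\tfrac12\lambda^2+c'.$$
Given $\mu$, let $v=\mu(\eta')$ and $\zeta=\frac12|\eta'-v|^2\le\frac12$. Since $|\eta-\eta'|=\lambda$ and $|\eta'-v|\le1$, we have $\frac12|\eta-v|^2\le\zeta+\lambda+\frac12\lambda^2$. Subtracting the centered variable $\langle Z,v\rangle$ and applying Jensen's inequality,
$$\mathbb E\log\mu(e^{U-c})\le\log\mu(e^{|\eta-v|^2/2-c})\le\log\mu(e^{\zeta-c'})\le\mu(\zeta-c'+\zeta^2+c'^2).$$
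The last step uses $e^x\le1+x+x^2$ for $x\le1$.

By (8), $\mu(\zeta^2)\le\mu(|\eta'|^4)=\frac12\mu(c')$. Also $c'^2\le c'/8$. The right side is thus at most $\mu(\zeta)$, and $\mu(\zeta)\le Q_U(\mu)$ because the projection is 1-Lipschitz.

For $\sigma\le\frac12$ we have $c=2\sigma^4$. For $\sigma\ge\frac12$ we have $c=\frac12\sigma^2+\frac12\lambda$, with $\lambda\le\min(\frac12\sigma^2,\frac{16}{27}\sigma^3)$ and $\frac12\sigma^2\le\sigma^3$. The stated bounds on $c$ follow. ∎

**Proof of (3).** Let $Y_m$ be independent centered Gaussian processes with the covariances of the $X_m$. By (7), the penalty in Lemma 7 for $Y_m$ is at most $2\ell_{X_m}$. Combining Lemma 7 with the first half of (15),
$$Y_m-2\ell_{X_m}\preceq X_m+\ell_{X_m}.$$
Summing gives $\sum_mY_m-3\ell\preceq X$. By (10), $Y\preceq\sum_mY_m+\gamma$. This proves (3).

**Proof of (4).** Let $y_m=\tau(X_m)$. Let $Y_m'$ be independent centered Gaussian processes with covariance kernels $\mathbb E[y_m(s)y_m(t)]$. Then $d_{Y_m'}=d_{y_m}\le d_{X_m}$. Apply the second half of (15) to $X_m$ and the first half to $Y_m'$:
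$$X_m-24u_{X_m}\preceq Y_m'+\ell_{Y_m'}.$$
Pointwise,
$$\ell_{Y_m'}\le\mathbb E|Y_m'|^3\le1.6\,\mathbb E|y_m|^3\le1.6\min\big(\mathbb E\psi(X_m),\tfrac1{64}\big)\le2u_{X_m}.$$
Summing and using (10) gives $X-26u\preceq\sum_mY_m'\preceq Y+\gamma$, which proves (4).

Finally, Jensen's inequality gives $F(H-c)\ge F(H)-\mathbb E\pi_H(c)$. This turns (3) and (4) into (5). ∎

## 5. Proof of Theorem 2

The upper bounds follow from (5). For the lower bounds it suffices to take $M=1$. Indeed, on a product index set with a product prior, let $X_m$ depend only on the $m$th coordinate. Then both free energies add.

**Reduction to mixtures.** For a law $\rho$ on $\mathbb R$ with finite variance, put
$$R(\rho)=\log\rho(e^x)-\rho(x)-\tfrac12\operatorname{Var}(\rho).$$
This is translation invariant and vanishes at point masses. Let $R^\pm$ be the supremum of $\pm\mathbb ER(\rho)$ over random laws $\rho$ with $\mathbb E\rho=\nu$.

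Given such a $\rho$, let $T=\{1,\dots,k\}$ carry the uniform prior, and let $X(1),\dots,X(k)$ be conditionally i.i.d. with law $\rho$. Each has marginal law $\nu$. The matching Gaussian process is $Y(i)=s_0Z_0+s_1Z_i$, with independent standard Gaussians $Z_i$ and $s_1^2=\mathbb E\operatorname{Var}(\rho)$. By (9), $F(X)-F(Y)\to\mathbb ER(\rho)$ as $k\to\infty$. It therefore suffices to show
$$R^-\ge c_0\,\nu(\varphi),\qquad R^+\ge c_0\log(1+\nu(\psi)).$$
We will use the following fact:
$$\mathbb E\rho\le2\nu\quad\Longrightarrow\quad R^\pm\ge\pm\tfrac12\mathbb ER(\rho). \tag{17}$$
To see it, use $\rho$ with probability $\frac12$. Otherwise use a point mass whose location has law $2\nu-\mathbb E\rho$.

**Two-point laws.** A two-point law with gap $D>0$ and mass $p$ at its upper point has
$$R(p,D)=\log(1-p+pe^D)-pD-\tfrac12p(1-p)D^2.$$
As $D\to0$, this equals $p(1-p)(1-2p)D^3/6+O(D^4)$.

For $p=\frac34$, upward exponential tilting strictly decreases the Bernoulli variance, so $\partial_D^2R<0$ for $D>0$. Thus $-R(\frac34,D)$ is positive, of order $D^3$ at zero, and of order $D^2$ at infinity. Hence $-R(\frac34,D)\ge c_0\varphi(D)$.

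Next, $\sup_pR(p,D)$ is lower semicontinuous in $D$. It is positive, because $\partial_pR(0,D)=r_+(D)>0$. Near zero it is at least $R(\frac14,D)\asymp D^3$. Near infinity it is at least $R(D^{-2},D)\sim D$. So there is a measurable choice $p(D)$, say among the rationals, with $R(p(D),D)\ge c_0\chi(D)$.

Let $\xi,\xi'$ be independent with law $\nu$. Any random law supported on $\{\xi,\xi'\}$ has mean at most $2\nu$. Apply (17) to the two choices above with $D=|\xi-\xi'|$, and then apply (7) conditionally on $\xi$. This gives
$$R^-\ge c_0\,\nu(\varphi),\qquad R^+\ge c_0\,\nu(\chi). \tag{18}$$

**The exponential tail.** Let $J=\nu(e^x1_{x>1})$ and $L=\log(1+J)$. We have $\log(1+\nu(\psi))\le\nu(\chi)+L$. In view of (18), it remains to prove
$$L\le C\,(R^++\nu(\chi)). \tag{19}$$

Put $B=\max(1,2\nu(\chi))$, so that $\nu([-B,B])\ge\frac12$. Let $\xi$ have law $\nu$ conditioned on $[-B,B]$. For a measure $\kappa\le\nu$ supported on $[B+1,\infty)$, the random law $\rho=(1-\kappa(\mathbb R))\delta_\xi+\kappa$ has mean at most $2\nu$. Translating by $-\xi$,
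$$R(\rho)\ge\log\big(1+\kappa(e^{x-\xi}-1)\big)-\kappa\big((x-\xi)+\tfrac12(x-\xi)^2\big).$$
On the support of $\kappa$ we have $1\le x-\xi\le2x$ and $x\ge2$. So (17) gives
$$2R^+\ge\log\big(1+e^{-B-1}\kappa(e^x)\big)-3\kappa(x^2). \tag{20}$$
If $J=\infty$, the choice $\kappa=\nu|_{[B+1,\infty)}$ gives $R^+=\infty$. Otherwise fix a large absolute constant $L_0\ge8$ and consider two cases.

*Case $L\ge L_0$.* We may assume $\nu(\chi)\le L/16$, since otherwise (19) holds. Then $B\le L/8$. Take $\kappa=L^{-2}\nu|_{[B+1,\infty)}$. Then
$$\kappa(e^x)\ge L^{-2}(J-e^{B+1})\ge e^L/(2L^2).$$
Also $x^2\le L^2(1+e^{x-L})$ for $x\ge0$, so $\kappa(x^2)\le2$. By (20),
$$2R^+\ge\tfrac78L-2\log L-8\ge L/2.$$

*Case $L<L_0$.* We may assume $\nu(\chi)\le\frac12$, so $B=1$. Choose an absolute $c_1>0$ with $\log(1+e^{-2}s)\ge c_1s$ on $[0,e^{L_0}]$. Then choose an absolute $x_0\ge2$ with $3x^2\le\frac12c_1e^x$ for $x\ge x_0$. With $\kappa=\nu|_{[x_0,\infty)}$, (20) gives $R^+\ge\frac14c_1\kappa(e^x)$. Therefore
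$$L\le J\le\kappa(e^x)+e^{x_0}\nu(\chi)\le C\,(R^++\nu(\chi)).$$

This proves (19) and the theorem. ∎

## 6. Proof of Proposition 3

**(a)** The lower bound is immediate from (5). For the upper bound, put $b_m=\mathbb EN_m$ and
$$X_m'=X_m-N_m+b_m\in[b_m-2N_m,\ b_m].$$
Replacing $X_m$ by $X_m'$ adds a centered variable that does not depend on $t$. It changes neither the free energy nor $\gamma$.

If $b_m\le1$, then $\psi(X_m')=\chi(X_m')\le8\chi(N_m)+\chi(b_m)$. By (7), $u_{X_m'}\le11\,\mathbb E\chi(N_m)$.

If $b_m>1$, then $\mathbb E|X_m'|=2\,\mathbb E(X_m')_+\le2b_m$, so
$$u_{X_m'}\le\log(1+2b_m+e^{b_m-1})\le2b_m\le6\,\mathbb E\chi(N_m).$$
Now apply (5) to $\sum_mX_m'$.

**(b)** Let $T$ be finite and fix $\mu$. For a function $x$ with $|x|\le N$, put $\Lambda(s)=\log\mu(e^{sx})$ and $\bar x=\Lambda'(s)$. Then $0\le\Lambda''(s)\le N^2-\bar x^2$, and
$$|\Lambda'''(s)|\le(N+|\bar x|)(N^2-\bar x^2)\le\tfrac{32}{27}N^3.$$
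Taylor's formula gives
$$|\mathbb E\log\mu(e^{X_m})-Q_{X_m}(\mu)|\le\mathbb E\min\big(\tfrac12N_m^2,\tfrac15N_m^3\big).$$

Write the matching Gaussian process as $Y_m=\langle Z,\eta\rangle$, with $|\eta|\le\sigma:=\|N_m\|_{L^2}$. Let $P(s)=\mathbb E\log\mu(e^{\sqrt sY_m})$, and let $\mu_s$ be the corresponding tilted measure. The heat equation gives
$$P'(s)=\tfrac12\mathbb E\mu_s(|\eta-\mu_s(\eta)|^2),$$
$$P''(s)=\tfrac14\mathbb E\big[\operatorname{Var}_{\mu_s}(|\eta-\mu_s(\eta)|^2)-2\|\operatorname{Cov}_{\mu_s}\eta\|_{\rm HS}^2\big].$$
Thus $0\le P'\le\sigma^2/2$ and $|P''|\le\sigma^4$. Since $P(0)=0$ and $P'(0)=Q_{X_m}(\mu)$, (7) yields
$$|P(1)-Q_{X_m}(\mu)|\le\tfrac12\min(\sigma^2,\sigma^4)\le\tfrac12\mathbb E\varphi^*(N_m)\le\mathbb E\min\big(\tfrac34N_m^2,\tfrac12N_m^3\big).$$
Add the two estimates, sum over $m$ using $\preceq$, and apply (10). ∎

## 7. Proof of Theorem 4

Let $A$ be centered with all mixed third moments zero, and let $y=\tau(A)$. Put
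$$\vartheta(t)=\min\Big(\tfrac1{64},\ \mathbb E\big[|A(t)|^3;\,|A(t)|>\tfrac14\big]\Big).$$
The difference $|y(r)y(s)y(t)-A(r)A(s)A(t)|$ vanishes unless the largest of $|A(r)|,|A(s)|,|A(t)|$ exceeds $\frac14$. It is always at most the cube of that largest value. Since also $|y|\le\frac14$,
$$|\mathbb E\,y(r)y(s)y(t)|\le\vartheta(r)+\vartheta(s)+\vartheta(t).$$
For $z=y-\mu(y)$ we have $\mu(z^3)=\mu(y^3)-3\mu(y^2)\mu(y)+2\mu(y)^3$. Hence $|\mathbb E\mu(z^3)|\le18\mu(\vartheta)$. By (8) and (13),
$$\omega=3\vartheta+\tfrac23\mathbb Ey^4\le\tfrac3{64}+\tfrac1{384}<\tfrac1{20}$$
is admissible.

The functions $x-\tau(x)$ and $h(x)$ vanish on $[-\frac14,\frac14]$, and $\varphi_4\le C\psi_4$. Therefore
$$\omega+\mathbb E(A-y)^2\le C\,\mathbb E\varphi_4(A),\qquad \omega+\mathbb Eh(A)\le C\,\mathbb E\psi_4(A).$$
Lemma 6 now gives (15) with the penalties $C\,\mathbb E\varphi_4(A)$ and $C\log(1+\mathbb E\psi_4(A))$.

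The proof of Theorem 1 goes through once we bound the two Gaussian penalties.

- For $Y_m$, Lemma 7 gives a penalty at most $4\min(\sigma^2,\sigma^4)\le8\,\mathbb E\varphi_4(X_m)$. This is Jensen's inequality for the convex function $v^2/(1+v)$, which lies between $\frac12\min(v,v^2)$ and $\min(v,v^2)$.
- The process $Y_m'$ has vanishing third moments. Its penalty is therefore at most $C\,\mathbb E(Y_m')^4\le C\,\mathbb Ey_m^4\le C\log(1+\mathbb E\psi_4(X_m))$.

This proves the first assertion.

For (6), note that $\psi_4(x)\le x^4e^{|x|}\le24e^{2|x|}$. If $K|s|\le1$, the first bound gives $\mathbb E\psi_4(s\xi_m)\le C(Ks)^4$. If $K|s|>1$, the second gives $\mathbb E\psi_4(s\xi_m)\le48e^{K^2s^2}$. In both cases $\log(1+\mathbb E\psi_4(s\xi_m))\le C(Ks)^4$. Also $\mathbb E\varphi_4(s\xi_m)\le C(Ks)^4$. This proves the free energy bound in (6).

Applying that bound to $\beta X$ with the uniform prior gives
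$$|\mathbb E\max X-\mathbb E\max Y|\le\beta^{-1}\log|T|+C\beta^3K^4\max_t\|t\|_4^4.$$
Optimize over $\beta>0$. ∎

## 8. Proof of Theorem 5

We follow the convexity scheme of [1]. The new ingredient is an approximate integration by parts with pointwise errors. The comparison with a leave-one-out posterior is related to the arguments of [7, 8].

By weak approximation of $\pi$ and dominated convergence, we may assume $T$ is finite. Write $\hat\pi=\pi_{a+X}$. Fix $m$, let $\mu=\pi_{a+X-X_m}$, and let $\mathbb E_m$ denote expectation over the $m$th pair only. Then $\hat\pi=w\mu$ with $w=e^{X_m}/\mu(e^{X_m})$.

**Step 1: from $\mu$ to $\hat\pi$.** Since $e^x\le e(1+\psi(x))$ and $\delta_m\le1$, we have $\mathbb Ee^{X_m(t)}\le2e$. Two applications of Jensen's inequality give
$$\mathbb E_mw(t)\ge\exp\big(-\mathbb E_m\log\mu(e^{X_m})\big)\ge1/(2e).$$
Hence
$$\mu(\delta_m)\le2e\,\mathbb E_m\hat\pi(\delta_m). \tag{21}$$

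**Step 2: the density is close to one.** We claim that, pathwise,
$$\mu(\chi(w-1))\le C\mu(\psi(X_m)). \tag{22}$$
Put $f=e^{X_m}-1$ and $\bar f=\mu(f)$. Checking the ranges $X_m\le-1$, $|X_m|\le1$ and $X_m\ge1$ shows that $\chi(f)\le8\psi(X_m)$. By (7), $\chi(\bar f)\le3\mu(\chi(f))$.

If $\bar f\ge-\frac12$, then $|w-1|\le2|f-\bar f|$, so $\chi(w-1)\le64(\chi(f)+\chi(\bar f))$. If $\bar f<-\frac12$, then $\mu(\chi(w-1))\le\mu(|w-1|)\le2\le16\chi(\bar f)$. This proves (22).

**Step 3: stability of $Q$.** Let $A=X_m+\beta\tilde X_m$ with $\beta\in\{0,\pm\epsilon\}$, and let $\sigma(t)^2=\mathbb EA(t)^2$. Then $\sigma^2\le1+\delta_m\le2$, and (7) gives $\sigma^3\le3\delta_m$. So $d=d_A$ satisfies $d\le3$ and $d(s,t)^3\le12(\delta_m(s)+\delta_m(t))$.

For $0\le d\le3$ and real $v$, we have $d^2|v|\le d^3+9\chi(v)$. By symmetry of $d$,
$$\begin{aligned}|Q_A(\hat\pi)-Q_A(\mu)|&\le\tfrac14\iint d(s,t)^2\,|w(s)-1|\,\mu(ds)\,(\mu+\hat\pi)(dt)\\&\le C\big[\mu(\delta_m)+\hat\pi(\delta_m)+\mu(\chi(w-1))\big].\end{aligned}$$
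Combining this with (16), (21) and (22),
$$\big|\mathbb E_m\log\mu(e^A)-\mathbb E_mQ_A(\hat\pi)\big|\le C\,\mathbb E_m\hat\pi(\delta_m). \tag{23}$$

**Step 4: convexity.** The function $\beta\mapsto\mathbb E_m\log\mu(e^{X_m+\beta\tilde X_m})$ is convex, with derivative $\mathbb E_m\hat\pi(\tilde X_m)$ at zero. For $\beta=\pm\epsilon$, (23) therefore gives
$$\beta\,\mathbb E_m\hat\pi(\tilde X_m)\le\mathbb E_m\big[Q_{X_m+\beta\tilde X_m}(\hat\pi)-Q_{X_m}(\hat\pi)\big]+C\,\mathbb E_m\hat\pi(\delta_m).$$
Take expectations and sum over $m$. The same measure $\hat\pi$ occurs in every term, so the errors sum to at most $C\Delta$. The functional $Q$ adds over independent centered summands, and $Q_{\tilde X}\le V/2$. Thus
$$\beta\,\mathbb E\hat\pi(\tilde X)\le\beta\,\mathbb E\iint[\Gamma(t,t)-\Gamma(s,t)]\,\hat\pi(ds)\,\hat\pi(dt)+\frac{\epsilon^2V}2+C\Delta.$$
Using both signs of $\beta$,
$$|\mathbb E\hat\pi(g+\tilde X)-\Phi|\le\frac{\epsilon V}2+\frac{C\Delta}\epsilon.$$

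Finally, $P(\beta)=F(a+X+\beta(g+\tilde X))$ is convex and $P'(0)=\mathbb E\hat\pi(g+\tilde X)$. So $P'(0)$ lies between the left and right difference quotients of $P$ with step $\epsilon$. By (5), $|P(\beta)-G(\beta)|\le26\Delta$ for $\beta\in\{0,\pm\epsilon\}$. The theorem follows. ∎
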